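# The endpoint of a first order line without symmetry: an equation of state with proven error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a scalar field on the three-dimensional lattice with a weakly anharmonic microscopic potential of arbitrary shape. We prove that the convexity of an explicit one-loop potential decides whether a first order transition occurs, up to a window of width $\lambda^2\ln(1/\lambda)$ in the mass term, where $\lambda$ is the coupling. For an ordinary endpoint this order is exact. We also obtain the equation of state on both sides of the endpoint, including the Maxwell construction, with error bounds. The proof uses an untruncated flow equation and requires neither a reflection symmetry of the potential nor correlation inequalities.

## 1 Introduction

The boiling curve of a fluid ends in a critical point, although no symmetry relates liquid and gas. The position of this point depends on the microscopic interactions, and fluctuations move it away from its van der Waals value. Seide and Wetterich [1] computed this position and the nearby equation of state from a given microscopic free energy. They integrated numerically a truncation of the flow equation for the effective average action [2]. Since then the derivative expansion has been carried to higher order [3] and adapted to lattice models [4], and the quartic model has been simulated precisely [5]. These methods give no proven bound on their error. In this paper we establish the connection between microscopic potential and endpoint as a theorem, for weak coupling.

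Let $\mathbb T$ be the periodic cubic lattice of even side $N$, with Laplacian $\Delta$. The field $\phi\in\mathbb R^{\mathbb T}$ has weight $e^{-S+(j,\phi)}$, where

$$S=\tfrac12(\phi,-\Delta\phi)+\sum_xV(\phi_x).\tag{1.1}$$

For a fluid, $\phi$ is the density and $j$ the chemical potential, both shifted and rescaled. Our only assumptions are

$$V\in C^6,\qquad \liminf_{|\phi|\to\infty}V''>0,\qquad |V^{(m)}|\le\lambda^{(m-2)/2}\quad(m=4,5,6).\tag{1.2}$$

They cover quartic polynomials with a cubic term. They also cover $V(\phi)=\epsilon^{-1}\mathcal V(\sqrt\epsilon\phi)$, with $\lambda\propto\epsilon$, for any confining $\mathcal V$ whose derivatives of orders four to six are bounded. Several wells are allowed.

For constant $j$ the pressure $p(j)=\lim N^{-3}\ln Z$ exists [6]. Its Legendre transform is the effective potential $U(\varphi)$, and the equation of state is $U'(\varphi)=j$. A first order transition is a jump of $p'$, and $[p'(j-),p'(j+)]$ is then a coexistence interval. We put

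$$W=\int_{[-\pi,\pi]^3}\frac{d^3l}{(2\pi)^3}\frac1{\sum_i2(1-\cos l_i)}=0.2527\ldots,\qquad \bar V=V+\tfrac W2V'',\qquad\theta=\inf\bar V'',\tag{1.3}$$

and abbreviate $L=\ln(1/\lambda)$ and $\omega=\lambda^2L$.

**Theorem 1.** *There are absolute constants $\lambda_0,K,C,c>0$ such that the following holds whenever (1.2) is satisfied with $\lambda\le\lambda_0$.*

*(a) If $\theta\ge K\omega$, there is no first order transition at any $j$. Moreover $U'$ is locally Lipschitz and, almost everywhere,*

$$\left|\frac{U''}{\bar V''}-1\right|\le C\left(\frac\lambda{\sqrt\theta}+\frac\omega\theta\right).\tag{1.4}$$

*(b) Every $\varphi$ with $\bar V''(\varphi)<-C\lambda^2$ lies strictly inside a coexistence interval. If $\theta\ge-\lambda$, so does every $\varphi$ with*

$$\bar V''(\varphi)<c\,V^{(4)}(\varphi)^2L-C\lambda^2.\tag{1.5}$$

We call the potential *ordinary* if $\bar V''$ attains its minimum at some $\varphi_c$ and, for a fixed $a>0$,

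$$\bar V''(\varphi)\ge\theta+a\min\{\lambda(\varphi-\varphi_c)^2,1\}.\tag{1.6}$$

Then $b=V^{(4)}(\varphi_c)\ge a\lambda$ for small $\lambda$. Let the temperature vary the mass term, and let $\theta_*$ be the supremum of the values of $\theta$ at which a first order transition occurs. For $\lambda$ small, depending on $a$, Theorem 1 gives

$$c_a\,\lambda^2\ln(1/\lambda)\le\theta_*\le K\,\lambda^2\ln(1/\lambda).\tag{1.7}$$

Thus $\theta=0$ locates the endpoint, and we know the sign and exact order of the error.

As an example take the van der Waals free energy of [1], which is $n\ln[n/(1-b_0n)]-b_1n^2/T$ up to linear terms. Use lattice spacing $\Lambda^{-1}$ and the gradient term of [1], which is fixed by a length $\hat\xi$. With $\epsilon=b_0\Lambda/\hat\xi^2$ and $T_0=8b_1/(27b_0)$,

$$V''=\frac1{4\Lambda^2\hat\xi^2}\left[\frac1{y(1-y)^2}-\frac{27T_0}{4T}\right],\qquad y=b_0n=\tfrac13+\tfrac12\sqrt\epsilon\,\phi .$$

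Outside a compact subinterval of $(0,1)$ around $y=1/3$, continue $1/[y(1-y)^2]$ to a convex function on $\mathbb R$ with bounded derivatives of orders two to four. At its minimum $y=1/3$ this function has value $27/4$ and second derivative $729/8$. For fixed $\Lambda\hat\xi$ and small $\epsilon$, eq. (1.7) therefore becomes

$$c'\epsilon^2\ln(1/\epsilon)\le 1+\tfrac{27}{16}W\epsilon-\frac{T_0}{T_*}\le C'\epsilon^2\ln(1/\epsilon).\tag{1.8}$$

Earlier rigorous results cover parts of this picture. Convexity excludes a transition when $\inf V''>0$ [7]. For an ordinary potential this requires $\theta$ of order $\lambda$, so it misses the one-loop shift altogether. The van der Waals–Maxwell theory is exact in the limit of infinite range at fixed temperature [8].

For the even quartic potential, skeleton inequalities control the propagator through two loops [9], and in that case they are sharper than our bound. Such estimates extend to all sources by a correlation inequality [10, 11], which is proved for even $V$ with $V'$ convex on $[0,\infty)$. The high temperature result of [12] concerns the continuum quartic model.

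For general potentials, Hairer and Xu [13] identified the role of a Gaussian-smoothed potential and of the logarithmic shift. They treat the dynamics on a bounded rescaled domain, where no phase transition occurs. Transitions without symmetry have been derived from infrared bounds [14, 15], and our proof of (b) follows that strategy. To our knowledge, part (a) and the two-sided bound (1.7) for general potentials are new.

Sect. 2 sets up the flow equation. In sect. 3 we control the propagator in an arbitrary inhomogeneous background and deduce (a). Sect. 4 proves (b) and derives the Maxwell construction and the coexisting densities.

## 2 Flow equation for the fluctuations

In sects. 2 and 3 we assume $\theta\ge K\omega$. The constants $C,c$ do not depend on $K$, $V$, $j$ or $N$. We take $K$ large, then $\lambda$ small, then $N\ge N_0(\lambda)$. Functions on $\mathbb T$ are identified with diagonal matrices. Matrix inequalities refer to quadratic forms, and $\|\cdot\|$ is the Euclidean or operator norm.

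Our infrared cutoff is a mass term. For $s\ge\theta$ let $V_s=V+\frac12(s-\theta)\phi^2$, with action $S_s$, so that $\inf\bar V_s''=s$. For an arbitrary source $j\in\mathbb R^{\mathbb T}$ define

$$\varphi=\langle\phi\rangle,\qquad G=\operatorname{Cov}(\phi),\qquad q_x=\bar V_s''(\varphi_x)\ge s,\qquad A=-\Delta+q.\tag{2.1}$$

We shall compare $G$ with $A^{-1}$. A nonnegative function $f$ on $\mathbb R$ with $f''\le M$ obeys $f'^2\le2Mf$. Since $|\bar V^{(4)}|\le2\lambda$, this gives

$$|\bar V_s''(\varphi_x+\xi)-q_x|\le2\sqrt{\lambda q_x}\,|\xi|+\lambda\xi^2.\tag{2.2}$$

The field equation $X=\nabla S_s-j$ satisfies $\langle FX\rangle=\langle\nabla F\rangle$, by partial integration. We separate its linear part and set

$$R=X-A(\phi-\varphi),\qquad\Pi=\operatorname{Cov}(R),\qquad d_x=\langle V_s''(\phi_x)\rangle-q_x .$$

Note that $R_x=V_s'(\phi_x)-q_x\phi_x+\text{const}$. From $\operatorname{Cov}(X,\phi)=1$ and $\operatorname{Cov}(X)=A+d$ we obtain the exact relations

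$$G=A^{-1}+A^{-1}(\Pi-d)A^{-1},\tag{2.3}$$

$$\operatorname{Cov}(F,\phi)=A^{-1}\langle\nabla F\rangle-A^{-1}\operatorname{Cov}(F,R).\tag{2.4}$$

We use the flow in its stochastic form, known as stochastic localization or the Polchinski flow [16]. Draw $\phi$ from the measure with parameters $(s,j)$. For $u\ge s$ put $j_u=j+(u-s)\phi+B_{u-s}$, with $B$ an independent standard Brownian motion. Given the path up to $u$, the law of $\phi$ is the measure with parameters $(u,j_u)$. For polynomially bounded $F$, the expectation $\langle F\rangle_u$ is a martingale,

$$d\langle F\rangle_u=\operatorname{Cov}_u(F,\phi)\cdot d\tilde B_u,\tag{2.5}$$

where $\tilde B$ is again a standard Brownian motion. Since $j_u/u\to\phi$, it follows that

$$\operatorname{Var}_sF=\int_s^\infty E\|\operatorname{Cov}_u(F,\phi)\|^2du,\qquad E\operatorname{Var}_uF\le\operatorname{Var}_sF.\tag{2.6}$$

Here $E$ averages over the path. The idea of propagating covariance bounds for all sources along this flow is taken from [11, 16, 17].

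Let $D_s=(-\Delta+s)^{-1}$, $\kappa_s=\min(\sqrt s,1)$ and $h_t=e^{-t(-\Delta+\lambda^2)}$. For $s\ge\lambda^2$ and large $N$ we have the standard three-dimensional estimates

$$h_t(x,y)\le\frac C{(1+t)^{3/2}},\quad D_s(x,y)\le\frac C{1+|x-y|},\quad\|D_s\delta_x\|^2\le\frac C{\sqrt s},\quad c\kappa_s\le W-D_s(x,x)\le C\kappa_s .$$

We also need the lattice Hardy inequality $(1+|\cdot-x|)^{-2}\le C(-\Delta+s)$. It follows from its version on $\mathbb Z^3$ [18] by a cutoff at distance of order $N$. Taking square roots and inverses gives

$$D_s^{1/2}\le C(1+|\cdot-x|).\tag{2.7}$$

The flow generates arbitrarily rough backgrounds $q$. The next lemma is uniform in them.

**Lemma 1.** *Let $g_x=A^{-1}\delta_x$ and $\eta_x=W-g_x(x)$. Then*

$$0\le g_x(y)\le D_s(x,y),\qquad\sum_yq_yg_x(y)\le1,\qquad c\kappa_s\le\eta_x\le W,\tag{2.8}$$

$$\eta\le CA^{1/2},\qquad\|A^{-1}\eta A^{-1}\|\le Cs^{-3/2},\qquad(g_x,\eta g_x)\le CL.\tag{2.9}$$

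*Proof.* The matrix $e^{-tA}$ is the kernel of a random walk killed at rate $q\ge s$. Together with $A1=q$ this gives (2.8). Next,

$$\eta_x\le C\lambda+\int_0^\infty(h_t-e^{-tA})(x,x)\,dt .$$

Since $0\le e^{-tA}\le h_t$ entrywise,

$$(h_{2t}-e^{-2tA})(x,x)=\sum_y\left[h_t(x,y)^2-e^{-tA}(x,y)^2\right]\le Ct^{-3/2}(1-e^{-tA}1)_x .$$

The inequality $2f_xf_y\le f_x^2+f_y^2$ gives $(f,e^{-tA}f)\le\sum_xf_x^2(e^{-tA}1)_x$. Hence

$$(f,\eta f)\le C\lambda\|f\|^2+C\int_0^\infty t^{-3/2}(f,(1-e^{-tA})f)\,dt\le C(f,A^{1/2}f).$$

The second bound in (2.9) follows at once. For the third, use $s\ge2\lambda^2$ to get

$$(g_x,\eta g_x)\le C(A^{-3/2})_{xx}\le C\int_0^\infty t^{1/2}(1+t)^{-3/2}e^{-\lambda^2t}dt\le CL.\qquad\square$$

## 3 Equation of state above the endpoint

Put $\delta_s=\lambda/\sqrt s+\omega/s$.

**Theorem 2.** *If $\theta\ge K\omega$, then for all $s\ge\theta$ and all $j\in\mathbb R^{\mathbb T}$,*

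$$(1-C\delta_s)A^{-1}\le G\le(1+C\delta_s)A^{-1}.\tag{3.1}$$

We prove this by lowering $s$ in small steps. The induction hypothesis is

$$\mathrm H(s):\qquad\Pi\le\sqrt{\omega/s}\;A\quad\text{and}\quad(g_x,\Pi g_x)\le\kappa_s\qquad\text{for all }j\text{ and }x .$$

**Lemma 2.** *If $\mathrm H(s)$ holds, then for all $j$ and $x$,*

$$|d_x|\le C(\lambda\eta_x+\omega),\qquad\|G\|\le2/s,\qquad\|G\delta_x\|^2\le C/\sqrt s.\tag{3.2}$$

*Proof.* By (2.3),

$$|G_{xx}-g_x(x)|\le\kappa_s+\sum_yg_x(y)^2|d_y|.\tag{3.3}$$

Taylor's formula gives $|d_y|\le\frac\lambda2(G_{yy}+W)$. The quantity $\lambda\|g_x\|^2\le C\lambda/\sqrt s$ is small, so maximizing (3.3) over $x$ yields $G_{xx}\le C$. This holds for every source, and $G_{xx}=\partial_{j_x}^2\ln Z$. Therefore $\zeta=\phi_x-\varphi_x$ obeys $\langle e^{t\zeta}\rangle\le e^{Ct^2}$, and $\langle\zeta^4\rangle\le C$.

For the third moment write $\zeta=(g_x,X)-(g_x,R)$. Partial integration gives $\langle\zeta^2(g_x,X)\rangle=2g_x(x)\langle\zeta\rangle=0$. By the Schwarz inequality and $\mathrm H(s)$ we get $|\langle\zeta^3\rangle|\le C\sqrt{\kappa_s}$.

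Now expand $V_s''$ to fourth order. Since $\lambda\le\kappa_s$,

$$\left|d_x-\tfrac12V^{(4)}(\varphi_x)(G_{xx}-W)\right|\le C(\lambda^{3/2}\sqrt{\kappa_s}+\lambda^2)\le C\lambda\kappa_s .$$

Let $M=\max_x|G_{xx}-g_x(x)|$. Using $\kappa_s\le C\eta_x$, we have $|d_x|\le C\lambda(\eta_x+M)$. Inserting this in (3.3) and using (2.9) gives

$$M\le\kappa_s+C\lambda L+C\lambda s^{-1/2}M .$$

Thus $M\le C(\kappa_s+\lambda L)$, which proves the first claim. By (2.9) it implies

$$|d|\le C\delta_sA.\tag{3.4}$$

The second claim follows from (2.3), (3.4) and $\mathrm H(s)$.

Finally, $G\delta_x=g_x+A^{-1}\Pi g_x-A^{-1}dg_x$. We have

$$\|A^{-1}\Pi g_x\|^2\le\|A^{-1}\Pi A^{-1}\|\,(g_x,\Pi g_x)\le\kappa_s/s\le s^{-1/2}.$$

The entries of $A^{-1}$ are nonnegative, so

$$\|A^{-1}dg_x\|^2\le C\lambda^2\|A^{-1}\eta A^{-1}\|(g_x,\eta g_x)+C\omega^2s^{-2}\|g_x\|^2\le Cs^{-1/2}.\qquad\square$$

The next lemma is the central estimate.

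**Lemma 3.** *Let $\theta\le s\le1$ and $\tau=\lambda^6$. Suppose $\mathrm H(u)$ holds for all $u\ge s+\tau$. Then, at mass parameter $s$ and for all $j$ and $f$,*

$$(f,\Pi f)\le C\left[\lambda(w,D_s^{1/2}w)+\lambda^2s^{-1/2}(f,A^{1/2}f)+\omega\|f\|^2\right],\qquad w_x=|f_x|\sqrt{q_x}.\tag{3.5}$$

*Proof. Step 1: the first interval.* Let $s\le u<s+\tau$ and $t=s+\tau-u$. Write $e^{t\|\phi\|^2/2}$ as a Gaussian integral. This represents the measure $(u,j)$ as a mixture of the measures $(s+\tau,j+y)$, with weight proportional to $e^{-\|y\|^2/2t}Z_{s+\tau}(j+y)$.

By Lemma 2 the components have covariance at most $\gamma=2/s$. Hence minus the logarithm of the weight has Hessian at least $1/t-\gamma$. The Brascamp–Lieb inequality [7] states that a Hessian bound $m>0$ implies $\operatorname{Var}F\le m^{-1}\langle\|\nabla F\|^2\rangle$. Applying it to the weight gives

$$\|G_u\|\le\gamma+\frac{\gamma^2}{1/t-\gamma}\le\frac4s.\tag{3.6}$$

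*Step 2: motion of the background.* Run the flow from $(s,j)$ and put $\xi_x(u)=\varphi_x(u)-\varphi_x(s)$. By (2.5) this martingale has quadratic variation $\int_s^u\|G_{u'}\delta_x\|^2du'$. The first interval contributes at most $16\tau/s^2\le16\lambda^2$. Afterwards the integrand is at most $C\min(u'^{-1/2},u'^{-2})$, by (3.2). The quadratic variation is thus at most $C\kappa_u$ on every path, and

$$E\xi_x(u)=0,\qquad E\xi_x(u)^2\le C\kappa_u,\qquad E\xi_x(u)^4\le C\kappa_u^2.\tag{3.7}$$

*Step 3: the variance.* Take $F=(f,R)$, with $R$ formed at the initial point $(s,j)$, so that $\operatorname{Var}_sF=(f,\Pi f)$. For $u<s+\tau$, eq. (3.6) gives $\|\operatorname{Cov}_u(F,\phi)\|^2\le(4/s)\operatorname{Var}_uF$. For $u\ge s+\tau$, eq. (2.4) and $\mathrm H(u)$ give

$$\|\operatorname{Cov}_u(F,\phi)\|^2\le2\|A_u^{-1}\langle\nabla F\rangle_u\|^2+2\sqrt\omega\,u^{-3/2}\operatorname{Var}_uF .$$

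Insert these bounds in (2.6). The terms containing $\operatorname{Var}_uF$ contribute at most $(4\tau/s+4\sqrt{\omega/s})\operatorname{Var}_sF\le\frac12\operatorname{Var}_sF$. Therefore

$$(f,\Pi f)\le4\int_{s+\tau}^\infty E\|A_u^{-1}\langle\nabla F\rangle_u\|^2du.\tag{3.8}$$

*Step 4: the integrand.* We have

$$\langle\partial_xF\rangle_u=f_x\left[\bar V_s''(\varphi_x(u))-q_x(s)+d_x(u)\right].$$

By (2.2) and (3.2), pointwise on $\mathbb T$,

$$|\langle\nabla F\rangle_u|\le C\left[\sqrt\lambda\,w|\xi|+\lambda|f|\xi^2+\omega|f|+\lambda|f|\eta(u)\right].$$

Since $A_u^{-1}$ has nonnegative entries, we may estimate the four terms separately in (3.8).

For the first, a nonnegative vector $z$ obeys $\|A_u^{-1}z\|^2\le u^{-1}(z,D_uz)$ by (2.8). Also $E|\xi_x\xi_y|\le C\sqrt u$. Its contribution is at most

$$C\lambda\int_s^\infty u^{-1/2}(w,D_uw)\,du\le C\lambda(w,D_s^{1/2}w).$$

The second contributes at most $C\lambda^2\|f\|^2\int_s^\infty u^{-2}\kappa_u^2\,du\le C\omega\|f\|^2$. The third contributes at most $C\omega^2s^{-1}\|f\|^2\le C\omega\|f\|^2$.

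For the fourth, the range $u\ge1$ contributes at most $C\lambda^2\|f\|^2$, because $\eta\le W$. For $u\le1$, eq. (2.9) gives

$$\|A_u^{-1}\eta(u)|f|\,\|^2\le Cu^{-3/2}(f,\eta(u)f)\le Cu^{-3/2}(f,A_u^{1/2}f).$$

Taylor's formula and (3.7) give $EA_u\le A_s+u+C\lambda\kappa_u\le A_s+Cu$. The square root is operator concave and monotone, so $EA_u^{1/2}\le A_s^{1/2}+C\sqrt u$. Integrating over $u\le1$ and multiplying by $\lambda^2$ yields at most

$$C\lambda^2s^{-1/2}(f,A_s^{1/2}f)+C\omega\|f\|^2.\qquad\square$$

*Proof of Theorem 2.* First let $s\ge1$. Then $V_s''\ge s/2$. By Brascamp–Lieb, $G\le2/s$ for all sources, and hence $\langle(\phi_x-\varphi_x)^4\rangle\le C/s^2$. A second application, together with (2.2) and $|V''-\bar V''|\le\lambda$, gives

$$(f,\Pi f)\le\frac2s\sum_xf_x^2\left\langle(V_s''(\phi_x)-q_x)^2\right\rangle\le\frac{C\lambda}{s^2}(f,Af).$$

This implies both $\Pi\le C\delta_sA$ and $\mathrm H(s)$.

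Now assume the hypotheses of Lemma 3. Since $\|w\|^2\le(f,Af)$ and $A\ge s$, eq. (3.5) gives

$$\Pi\le C\delta_sA\le C(L^{-1/2}+K^{-1/2})\sqrt{\omega/s}\;A.\tag{3.9}$$

For $f=g_x$, eqs. (2.7) and (2.8) give

$$(w,D_s^{1/2}w)\le C\sum_y(1+|x-y|)\,g_x(y)^2q_y\le C\sum_yg_x(y)q_y\le C .$$

We also have $(g_x,A^{1/2}g_x)\le CL$ and $\|g_x\|^2\le C/\sqrt s$. Therefore

$$(g_x,\Pi g_x)\le C(\lambda+\omega/\sqrt s)=C\delta_s\kappa_s .$$

For large $K$ and small $\lambda$, these two bounds imply $\mathrm H(s)$. Finitely many steps of size $\tau$ now establish $\mathrm H(s)$ and $\Pi\le C\delta_sA$ for all $s\ge\theta$. Eq. (3.1) follows from (2.3) and (3.4). $\square$

*Proof of Theorem 1(a).* Take $s=\theta$ and constant $j$. Then $\varphi$ is constant and $A1=\bar V''(\varphi)1$. By (3.1) the finite volume pressure satisfies

$$p_N''(j)=N^{-3}(1,G1)=\frac{1+O(\delta_\theta)}{\bar V''(\varphi)}\le\frac2\theta .$$

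Thus $p'$ is Lipschitz. The Legendre transforms $U_N$ obey (1.4) and converge pointwise to $U$, so the bound passes to the limit. $\square$

## 4 First order transitions and the Maxwell construction

We now allow any $\theta$ and take $j$ constant. A density $\varphi$ is *regular* if $\varphi=p'(j)$ at a point of differentiability of $p$. By Jensen's inequality $p$ grows faster than linearly. Hence every density is regular or belongs to a bounded coexistence interval. The ends of such an interval are limits of regular densities.

We use Gaussian domination [14]. For any single-site potential, even $N$ and $\sum_xf_x=0$, it states that

$$\langle e^{(f,\phi)}\rangle\le\exp\tfrac12(f,(-\Delta)^{-1}f).\tag{4.1}$$

**Lemma 4.** *Let $\varphi=p'(j)$ be regular. Along a subsequence of volumes, $\operatorname{Var}\phi_0\to W-\eta$ and $\langle V''(\phi_0)\rangle\to v$, where*

$$v\ge0,\qquad0\le\eta\le C\sqrt v,\qquad|v-\bar V''(\varphi)|\le\tfrac12v+C\lambda^2,\tag{4.2}$$

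$$|j-\bar V'(\varphi)|\le C\left(|V'''(\varphi)|\eta+\lambda\sqrt\eta+\lambda^{3/2}\right).\tag{4.3}$$

*Proof.* Since $p$ is differentiable at $j$, the exponential Chebyshev inequality shows that the spatial average of $\phi$ tends to $\varphi$ in every $L^m$. Apply (4.1) to $f=t(\delta_0-N^{-3})$. Along a subsequence, $\phi_0-\varphi$ then converges in law, with all moments, to a centred variable $\zeta$ with $\langle e^{t\zeta}\rangle\le e^{Wt^2/2}$. In particular $\eta\ge0$.

Combining this bound with $e^z\ge1+z+z^2/2+z^3/6$ gives

$$\tfrac16t^3\langle\zeta^3\rangle\le\tfrac12t^2\eta+Ct^4\qquad(|t|\le1).$$

Optimizing over $t$ yields $|\langle\zeta^3\rangle|\le C\sqrt\eta$.

In finite volume $\operatorname{Cov}(X)=-\Delta+v_N$ with $v_N=\langle V''(\phi_0)\rangle$, and $\operatorname{Cov}(X,\phi)=1$. The Schwarz inequality gives $v_N>0$ and $G\ge(-\Delta+v_N)^{-1}$. Hence $v\ge0$ and $\eta\le C\sqrt v$.

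Taylor's formula now gives

$$|v-\bar V''(\varphi)|\le C(\lambda\eta+\lambda^{3/2}\sqrt\eta+\lambda^2)\le C(\lambda\sqrt v+\lambda^2),$$

which proves (4.2). Expanding $j=\langle V'(\varphi+\zeta)\rangle$ in the same way gives (4.3). $\square$

*Proof of Theorem 1(b).* Both conditions define open sets of densities, so it suffices to show that these sets contain no regular density. By (4.2), a regular density has $\bar V''(\varphi)\ge v/2-C\lambda^2$. This proves the first statement. For the second it remains to show, when $\theta\ge-\lambda$, that

$$v\ge c\,V^{(4)}(\varphi)^2L-C\lambda^2.\tag{4.4}$$

This is trivial for $v>\lambda$, so let $v\le\lambda$. Then $V''(\varphi)\le C\lambda$, while $V''\ge-2\lambda$ everywhere. The inequality $f'^2\le2Mf$, applied to $V''+2\lambda$, gives $|V'''(\varphi)|\le C\lambda$. For large $N$ in the subsequence, therefore,

$$\langle|V^{(m)}(\phi_x)|^3\rangle^{1/3}\le C\lambda\qquad(2\le m\le6).\tag{4.5}$$

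The sum $F=\sum_xX_x=\sum_x(V'(\phi_x)-j)$ has mean zero and variance $N^3v_N$. We bound this variance from below by a third order test function, as in Bhattacharyya's inequality [19]. Let $\psi=D_{\sqrt\lambda}\delta_0$. The usual asymptotics of the lattice propagator give

$$0\le\psi\le1,\qquad\sum\psi=\lambda^{-1/2},\qquad\sum|\Delta\psi|\le2,\qquad cL\le\sigma:=\sum\psi^3\le CL .$$

Absorb the source in $S$, and define

$$\nabla_y=\sum_x\psi(x-y)\,\partial_x,\qquad Y_y=-e^S\nabla_y^3e^{-S}.$$

Three partial integrations give $\langle FY_y\rangle=\sigma\langle V^{(4)}(\phi_0)\rangle$. We also have

$$\langle Y_yY_z\rangle=\langle6Q_{11}^3+9Q_{11}Q_{22}+9Q_{12}Q_{21}+Q_{33}\rangle,\qquad Q_{mn}=\nabla_y^m\nabla_z^nS.\tag{4.6}$$

To see this, let $\rho$ be the probability density of $\phi$. For small vectors $\alpha,\beta$, a shift of variables gives

$$\int\frac{\rho(\phi+\alpha)\rho(\phi+\beta)}{\rho(\phi)}d\phi=\left\langle e^{S(\phi)+S(\phi-\alpha-\beta)-S(\phi-\alpha)-S(\phi-\beta)}\right\rangle .$$

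Differentiating three times in each of the directions $\psi(\cdot-y)$ and $\psi(\cdot-z)$ gives (4.6).

The gradient term of $S$ enters only $Q_{11}$, where it contributes $(\psi*(-\Delta\psi))(y-z)$. This function is bounded by $2$ and has $\ell^3$ norm at most $2\sigma^{1/3}$. By (4.5), the potential part of each $Q_{mn}$ has $L^3$ norm at most $C\lambda(\psi*\psi)(y-z)$. The function $\lambda\,\psi*\psi$ sums to one. Hölder's inequality therefore gives

$$\sum_z\langle Y_yY_z\rangle\le48\sigma+C\le C\sigma .$$

The Schwarz inequality for $F$ and $\sum_yY_y$ now yields $v_N\ge c\sigma\langle V^{(4)}(\phi_0)\rangle^2$. In the limit $\langle V^{(4)}(\phi_0)\rangle=V^{(4)}(\varphi)+O(\lambda^2)$, and (4.4) follows. $\square$

To describe the two-phase region we use the effective average potential for a mass cutoff $k^2$,

$$U_k(\varphi)=U^{[V+k^2\phi^2/2]}(\varphi)-\tfrac12k^2(\varphi^2+W).$$

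The superscript indicates the microscopic potential. The function $U_k$ need not be convex, and we denote its convex hull by $\operatorname{conv}U_k$.

**Theorem 3.** *If $k^2\ge2\max(|\theta|,K\omega)$, then*

$$|U_k''-\bar V''|\le C\left(\frac\lambda k+\frac\omega{k^2}\right)(\bar V''+k^2)\quad\text{almost everywhere},\tag{4.7}$$

$$\operatorname{conv}U_k\le U\le U_k+Ck^2(\bar V''+k^2)^{1/2}.\tag{4.8}$$

*Moreover $U\ge U_k$ at all regular densities and at the ends of all coexistence intervals.*

*Proof.* Eq. (4.7) is Theorem 1(a) for the potential $V+k^2\phi^2/2$. All densities are regular for this potential.

Suppose $\varphi$ is regular for a potential $V_1$, with limiting variance $W-\eta$ as in Lemma 4. Jensen's inequality in the measure of $V_1$, followed by a Legendre transform, gives

$$U^{[V_1+t\phi^2/2]}(\varphi)\le U^{[V_1]}(\varphi)+\tfrac t2(\varphi^2+W-\eta).$$

Take $V_1=V+k^2\phi^2/2$ and $t=-k^2$. By (4.2), $\eta\le C(\bar V''+k^2)^{1/2}$, and the upper bound in (4.8) follows.

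Next take $V_1=V$ and $t=k^2$. Since $\eta\ge0$, we get $U_k\le U$ at regular densities, and by continuity at the ends of coexistence intervals. On these intervals $U$ is affine. Hence every affine minorant of $U_k$ lies below $U$, which is the lower bound in (4.8). $\square$

For an ordinary potential we can now determine the remaining coordinates of the endpoint and the coexisting densities. Constants may depend on $a$ and $K$.

**Corollary.** *Assume (1.6).*

*(i) If $|\theta|\le K\omega$, a coexistence interval containing $\varphi_c$ has length $O(\sqrt{\lambda L})$. Its source is $j=\bar V'(\varphi_c)+O(\lambda^{3/2}L^{1/4})$.*

*(ii) Let $\lambda\to0$ and $\theta\to0$, with $\theta$ of fixed sign and $|\theta|/\omega\to\infty$. Put $x=(\varphi-\varphi_c)\sqrt{b/|\theta|}$. After subtraction of an affine function,*

$$\frac b{\theta^2}\,U\longrightarrow\operatorname{conv}\left(\operatorname{sgn}(\theta)\frac{x^2}2+\frac{x^4}{24}\right)\tag{4.9}$$

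*locally uniformly in $x$. For $\theta<0$ there is a coexistence interval with ends*

$$\varphi_\pm=\varphi_c\pm\sqrt{6|\theta|/b}\,(1+o(1)).\tag{4.10}$$

*Proof.* We may assume $K$ is so large that the prefactor in (4.7) is at most $1/2$.

(i) Take $k^2=2K\omega$. Then $U_k''\ge\frac a2\min\{\lambda(\varphi-\varphi_c)^2,1\}-C\omega$. Let $\ell$ be the length of the interval, on which $U$ is affine. Use $U\ge U_k$ at its ends. At its midpoint use (4.8), where $\bar V''\le\theta+\lambda\ell^2$. This gives

$$c\,\ell^2\min(\lambda\ell^2,1)-C\omega\ell^2\le C\omega(\sqrt\lambda\,\ell+\sqrt\omega).$$

Hence $\lambda\ell^2\le C\omega$. Now apply Lemma 4 to regular densities approaching one end. There $\eta\le C\sqrt\omega$ and $|V'''|\le C\lambda^{3/2}\sqrt L$. The function $\bar V'$ varies by only $O(\omega\ell)$ across the interval, so (4.3) gives the stated value of $j$.

(ii) Take $k^2=2|\theta|$, and subtract the tangent of $U_k$ at $\varphi_c$. Let $P$ be the quartic polynomial in (4.9). By (1.2), $\bar V''/|\theta|\to P''$ locally uniformly in $x$. By (4.7), $bU_k/\theta^2\to P$ locally in $C^1$. By (1.6) and (4.7), $U_k$ is convex on each side of a fixed compact range of $x$.

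The rescaled error in (4.8) is $O(\lambda/\sqrt{|\theta|})$ on compact sets and tends to zero. Since $U$ is convex, (4.9) follows.

Let $\theta<0$. On $|x|<\sqrt6$ we have $P>\operatorname{conv}P$. Since $U\ge U_k$ at regular densities, every compact subinterval of this range eventually contains no regular density. It therefore lies in one coexistence interval. That interval cannot extend a fixed distance beyond $\pm\sqrt6$, because $\operatorname{conv}P$ is strictly convex there. This proves (4.10). $\square$

## 5 Discussion

At weak coupling the map from microscopic potential to phase diagram is now under rigorous control, with no symmetry assumed. Theorem 1 decides whether a first order transition exists, outside a window of width $O(\lambda^2\ln(1/\lambda))$. It applies also to potentials with several wells or with a degenerate minimum of $\bar V''$. For an ordinary endpoint, (1.7) gives the true order of the remaining shift, and the Corollary bounds the density and chemical potential there.

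Theorem 2 shows that the quadratic form $-\Delta+\bar V''(\varphi)$ approximates the full inverse propagator in every background, however rough. Theorem 3 shows that the non-convex coarse grained potential used in [1] reproduces the true free energy through its convex hull, with an error of order $k^3$ near the endpoint.

Several questions remain outside these results. The coupling $\lambda_\Lambda/\Lambda=6.63$ used for carbon dioxide in [1] is not small, and we make no numerical claim for that substance. The van der Waals potential is covered after the continuation described in sect. 1. Two-loop perturbation theory predicts $\theta_*\sim b^2L/(96\pi^2)$; we have proved the sign and order of this term, but not its coefficient. Finally, the Ising exponents govern the interior of the window, where we have neither derived them nor shown that the jump closes continuously.
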